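\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Nonlinear instability of spectrally stable $N$-site breathers\\ in the hard $\phi^4$ Klein--Gordon lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove orbital instability of spectrally stable in-phase breathers in the one-dimensional Klein--Gordon lattice with the hard $\phi^4$ potential, for any number $N\ge2$ of excited sites. If the coupling is at least $3/4$ and the period is short, the result holds outside countable sets of periods and couplings. For any period and weak coupling, it holds with the same exceptions whenever a harmonic of the fastest internal mode, of whatever order, bridges the gap between the breather frequency and the wave continuum. No Fermi golden rule is assumed: we prove that the radiation amplitude is nonzero. Short periods are those for which a comparison of Krein signatures had predicted nonlinear stability of the two-site breather. That prediction fails because a parity rule suppresses the stabilizing resonance.
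\end{abstract}

\section{Introduction}

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. Their existence at weak coupling was proved in \cite{MA94}, and their applications are reviewed in \cite{FG08}. Spectral stability at weak coupling is well understood. In particular, for a hard potential, adjacent sites oscillating in phase form a spectrally stable breather \cite{KK09,PS12}. Less is known about the nonlinear dynamics. Bambusi proved that single-site breathers are stable for exponentially long times \cite{B96}, and asymptotically stable if the anharmonic part of the potential vanishes to order eight \cite{B13}.

An internal mode can exchange energy with the wave continuum through its harmonics. This mechanism, the nonlinear Fermi golden rule, goes back to \cite{S93,BP95,SW99} and was extended to harmonics of any order in \cite{BC11}. It destabilizes excited states of nonlinear Schr\"odinger equations \cite{C09,KPS15,CM16}. The proofs there use conservation of mass and assume that certain radiation coefficients are nonzero. Cuevas-Maraver, Kevrekidis and Pelinovsky \cite{CKP16} carried the mechanism over to Klein--Gordon (KG) lattices. They used simulations and a formal expansion for one internal mode whose second harmonic is resonant. They predicted instability when the Krein signatures of the mode and the continuum are opposite, and stability when they coincide. For the two-site breather of period $T$ in a hard potential, this means instability for $\pi<T<2\pi$ and stability for $T<\pi$. We know of no published proof of either prediction.

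The question addressed here is whether the instability can be proved for the hard $\phi^4$ lattice of \cite{CKP16} itself, with no unverified hypotheses. We show that it can, for any number of sites and for resonances of arbitrarily high order. We also find that the stability prediction for $T<\pi$ is false in this lattice. The potential is even, so an internal mode of frequency $\Omega$ drives only the frequencies $l\omega_0+m\Omega$ with $l$ odd, where $\omega_0=2\pi/T$. The stabilizing resonance of \cite{CKP16} has $l=0$ and emits nothing. When the continuum is wide, the first active resonance is $\omega_0-k\Omega$, and it makes the mode grow.

There are two main difficulties. The first is to show that the radiation amplitude of order $k$ is nonzero. We continue it analytically through the band edge to zero coupling, where it is a sum of positive terms. The second is that the growth from amplitude $\delta$ takes a time $\delta^{2-2k}$, over which a cubic force in one dimension cannot be controlled by Strichartz estimates. We describe the radiation by geometric optics, with boundary data taken from the true solution and smoothed on an intermediate time scale.

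Several tools are borrowed. The comparison with Dirichlet half-lines follows \cite{B13}, and the subtraction of outgoing waves follows \cite{BP95,SW99}. Our approximately invariant manifold is a version of the refined profile of \cite{CM21}. Modulated lattice waves with several phases are treated in \cite{G09}. Analytic dependence is used to study a Fermi golden rule in \cite{KKS}, and one-sided series such as (\ref{series}) below are familiar from \cite{Br92}.

The paper is organized as follows. Section 2 states the result and establishes the spectral properties on which it rests. Section 3 derives the amplitude equations. Section 4 controls the radiation and proves the instability. Section 5 lists the questions that remain open.

\section{Mathematical formalism}

We consider the lattice
\begin{equation}\label{KG}
\ddot u_n+u_n+u_n^3=\varepsilon(\Delta u)_n,\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1},\quad n\in\mathbb Z .
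\end{equation}
It is Hamiltonian for the symplectic form $\varpi((q,p),(\tilde q,\tilde p))=\sum_n(q_n\tilde p_n-p_n\tilde q_n)$. Its energy $H$ is coercive, so solutions ${\bf u}=(u,\dot u)$ are global in $\cH=\ell^2\times\ell^2$. At $\varepsilon=0$ there is a solution in which the sites of $S=\{1,\dots,N\}$ perform the same oscillation of frequency $\omega_0>1$ and the others are at rest. Its continuation in $\varepsilon$ is the \emph{in-phase $N$-site breather}. We denote its orbit by $\mathcal O$.

\begin{theorem}\label{main}
Fix $N\ge2$ and $\omega_*>1$. There is $\kappa_0>0$ such that, for $\omega_0\ge\omega_*$ and $0<\varepsilon<\kappa_0\omega_0^2$, the in-phase $N$-site breather exists, is spectrally stable, and has internal modes with frequencies $\omega_0\Omega_1>\dots>\omega_0\Omega_{N-1}>0$.

The following holds for all but countably many $\omega_0$ (for every $\omega_0$ if $N=2$) and, for each such $\omega_0$, for all but countably many $\varepsilon$. Suppose that
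\begin{equation}\label{res}
1<\omega_0(1-k\Omega_1)<\sqrt{1+4\varepsilon}
\end{equation}
for some integer $k$, and take the least such $k$. Then the breather is orbitally unstable. More precisely, there are $c,C>0$ such that for every small $\delta_0>0$ there are a solution ${\bf u}$ and a time $t_*$ with
\[
{\rm dist}_{\ell^2}({\bf u}(0),\mathcal O)\le C\delta_0,\qquad
{\rm dist}_{\ell^\infty}({\bf u}(t_*),\mathcal O)\ge c,\qquad
c\,\delta_0^{2-2k}\le t_*\le C\delta_0^{2-2k}.
\]
\end{theorem}

\begin{corollary}\label{cor}
If $\kappa_0$ is small enough, then (\ref{res}) holds throughout the region $3/4\le\varepsilon<\kappa_0\omega_0^2$, in which $T<\pi$. Up to the countable exceptions, every in-phase $N$-site breather in this region is spectrally stable and orbitally unstable. Also, for every $\omega_0\ge\omega_*$, condition (\ref{res}) holds on a sequence of intervals of couplings accumulating at $\varepsilon=0$.
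\end{corollary}

Rescaling time and amplitude by $\omega_0$, we work from now on with
\begin{equation}\label{scaled}
\ddot u+\mu u+u^3=\kappa\Delta u,\qquad \mu=\omega_0^{-2}\le\mu_*:=\omega_*^{-2},\qquad \kappa=\varepsilon\omega_0^{-2}<\kappa_0 .
\end{equation}
We write this as $\dot{\bf u}=\FF({\bf u})$. The breather now has frequency one. A function of an angle $\alpha$ is \emph{antiperiodic} if it changes sign under $\alpha\mapsto\alpha+\pi$, so that it contains only odd harmonics. A sequence is \emph{localized} if it decays exponentially, together with its derivatives in any parameters.

\subsection{Wave continuum}

The dispersion function of (\ref{scaled}) is $\mathcal D(\lambda,\theta)=\mu+2\kappa(1-\cos\theta)-\lambda^2$. A real frequency $\lambda$ is \emph{in the band} if $\sqrt\mu<|\lambda|<\sqrt{\mu+4\kappa}$. We take $\kappa_0$ so small that $\mu_*+4\kappa_0<1$.

The exterior $\mathbb Z\setminus S$ consists of two half-lines. On each we use the distance $x\ge1$ from $S$ as coordinate. Let $\Delta_D$ be the Laplacian with zero boundary value at $x=0$, and put $\cA(q,p)=(p,\kappa\Delta_Dq-\mu q)$. Let $\cH_\pm$ be the exterior spaces with norms $\|f\|_\pm=\|(1+x)^{\pm3}f\|_{\ell^2}$.

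For ${\rm Im}\,\lambda<0$, let $\rho(\lambda)$ be the root with $|\rho|<1$ of
\begin{equation}\label{rho}
\rho+\rho^{-1}=2+(\mu-\lambda^2)/\kappa ,
\end{equation}
and extend it to real $\lambda$ by continuity. In the band, $\rho=e^{-i\theta(\lambda)}$, where $\theta\in(-\pi,\pi)$ is odd in $\lambda$ and $\theta'=\lambda/(\kappa\sin\theta)>0$. Thus $e^{i\lambda t-i\theta x}$ is an outgoing wave. The kernel of $(\mu-\lambda^2-\kappa\Delta_D)^{-1}$ is
\begin{equation}\label{kernel}
R(x,y)=\kappa^{-1}\rho^{\max(x,y)}P_{\min(x,y)},\qquad P_y=\frac{\rho^{-y}-\rho^y}{\rho^{-1}-\rho}.
\end{equation}
We have $|R(x,y)|\le\kappa^{-1}|\rho|\min(x,y)$, and $(1+|\lambda|^2)|\rho|$ is bounded. Hence, with an absolute constant $C_0$,
\begin{equation}\label{LAP}
\|(i\lambda-\cA)^{-1}\|_{\cH_+\to\cH_-}\le C_0/\kappa,\qquad {\rm Im}\,\lambda\le0 .
\end{equation}
This gives a smoothing estimate of Kato's type.

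\begin{lemma}\label{smooth}
If $\|B(t)\|_{\cH_-\to\cH_+}\le\kappa/(2C_0)$, then solutions of $\dot r=(\cA+B)r+G_1+G_2$ satisfy
\[
\|r\|_{L^\infty\cH}+\|r\|_{L^2\cH_-}\le C(\mu,\kappa)\left(\|r(0)\|_{\cH}+\|G_1\|_{L^2\cH_+}+\|G_2\|_{L^1\cH}\right)
\]
on every interval $[0,t]$.
\end{lemma}

\begin{proof}
First let $B$, $G_2$ and $r(0)$ vanish. Plancherel's theorem and (\ref{LAP}) give $\|r\|_{L^2\cH_-}\le C_0\kappa^{-1}\|G_1\|_{L^2\cH_+}$. The quadratic energy changes at a rate $O(\|r\|_-\|G_1\|_+)$, which gives the $L^\infty\cH$ bound. Duality with respect to $\varpi$ then yields $\|e^{t\cA}r_0\|_{L^2\cH_-}\le C\|r_0\|_\cH$. This covers $r(0)$ and, by Duhamel's formula, $G_2$. Finally, $Br$ is absorbed by the first bound.
\end{proof}

\subsection{Internal modes and their Krein signature}\label{modes}

The estimates of this subsection are uniform for $\mu\in[0,\mu_*]$. For $\omega$ near $1$, let $\varphi(\alpha;\omega)$ be the even solution of $\omega^2\varphi''+\mu\varphi+\varphi^3=0$ with minimal period $2\pi$ and $\varphi(0)>0$. It is antiperiodic. At $\omega=1$ write $\varphi=\sum_l\varphi_le^{il\alpha}$, so that $\varphi_{-l}=\varphi_l$ is real and $\varphi_1>0$. With $\langle\cdot\rangle$ denoting the average over $\alpha$, put
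\[
J_0=\langle\varphi'^2\rangle,\qquad J_1=\partial_\omega\big(\omega\langle\varphi'^2\rangle\big)\big|_{\omega=1}.
\]
The period has a negative derivative with respect to the energy. Therefore $J_1>0$, and the antiperiodic kernel of $\mathcal L=\partial_\alpha^2+\mu+3\varphi^2$ is spanned by $\varphi'$. Also $\partial_\alpha^2+\mu$ is invertible on antiperiodic functions. The implicit function theorem for even antiperiodic functions now gives the breather, as in \cite{MA94}. It is analytic in $(\omega,\mu,\kappa)$, and differs from $\varphi{\bf 1}_S$ by $O(\kappa)$ in the norm with weight $e^{2|n|}$.

We find the internal modes and their harmonics together, from the problem
\begin{equation}\label{series}
D^2u+\mu u+u^3=\kappa\Delta u \pmod{\zeta^{K+1}},\qquad u=\sum_{j=0}^Ku^{(j)}(\alpha)\zeta^j,\qquad D=\partial_\alpha-i\Omega\zeta\partial_\zeta .
\end{equation}
Here $u^{(0)}$ is the breather and all coefficients are antiperiodic. For $K=1$, the problem says that $e^{-i\Omega t}u^{(1)}(t)$ solves the linearized equation.

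Put $\eta=\sqrt\kappa$, $\Omega=\eta\Lambda$ and ${\sf d}=-i\Lambda\zeta\partial_\zeta$, so that $D=\partial_\alpha+\eta{\sf d}$. For $n\in S$ we substitute
\[
u_n=(\varphi+v_n)(\alpha+\phi_n(\zeta),\zeta),\qquad \phi_n=\sum_{j=1}^K\phi_n^{(j)}\zeta^j,\qquad \langle v_n\varphi'\rangle=0 .
\]
The shift is a finite Taylor sum. It is a bounded operation if the coefficient of $\zeta^j$ is measured in the Sobolev space $H^{K+2-j}$. Consider the exterior equations, together with the equations on $S$ taken modulo $\varphi'$. At $\eta=0$ they have the zero solution, with an invertible linearization. So they can be solved analytically for small $\eta$, depending on $K$, and for bounded $(\phi,\Lambda)$. Since $\mathcal L\partial_\omega\varphi=-2\varphi''$, we obtain
\begin{equation}\label{range}
v_n=\eta\,({\sf d}\phi_n)\,\partial_\omega\varphi+O(\eta^2)\quad(n\in S),\qquad u_n=O(\eta^2)\quad(n\notin S).
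\end{equation}
The remaining equations are equivalent to the averages of (\ref{series}) against $\partial_\alpha u_n$, $n\in S$:
\begin{equation}\label{action}
\eta\,{\sf d}\langle\partial_\alpha u_n\,Du_n\rangle=\eta^2\langle\partial_\alpha u_n\,(u_{n+1}+u_{n-1})\rangle .
\end{equation}
By (\ref{range}), the average on the left is $J_0+\eta J_1{\sf d}\phi_n+O(\eta^2)$. Hence (\ref{action}) becomes
\begin{equation}\label{reduced}
J_1{\sf d}^2\phi_n=\sum_{n'\in S,\ |n'-n|=1}{\sf g}(\phi_{n'}-\phi_n)+O(\eta),\qquad {\sf g}(s)=\sum_l l\varphi_l^2\sin(ls),
\end{equation}
where ${\sf g}'(0)=J_0$ and the remainder is analytic. The coefficient of $\zeta^0$ in (\ref{reduced}) vanishes because the breather is even.

The coefficient of $\zeta$ reads $(J_0L-J_1\Lambda^2+O(\eta))\phi^{(1)}=0$, where $L$ is the graph Laplacian of the path $S$. Its nonzero eigenvalues $4\cos^2(\pi j/2N)$ are simple. We obtain analytic roots
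\begin{equation}\label{freq}
\Omega_j=\eta\Lambda_j(\eta,\mu),\qquad \Lambda_j(0,\mu)=2\sqrt{J_0/J_1}\,\cos\frac{\pi j}{2N},\qquad j=1,\dots,N-1,
\end{equation}
in agreement with \cite{KK09,PS12}. They are real, since they are simple and time reversal combined with conjugation maps $\Lambda$ to $\bar\Lambda$. For small $\kappa_0$ we have $\partial_\kappa\Omega_1>0$. From here on, $\Omega$ denotes the vector $(\Omega_1,\dots,\Omega_{N-1})$.

Let $Y_j=(u^{(1)},(\partial_\alpha-i\Omega_j)u^{(1)})$ be the $j$th mode. By (\ref{range}), up to $O(\eta^2)$ it is supported on $S$ and equals $\phi_n^{(1)}(\partial_\alpha-i\Omega_j\partial_\omega)(\varphi,\omega\varphi')$ there. Therefore
\begin{equation}\label{krein}
-i\varpi(Y_j,\bar Y_j)=2\Omega_jJ_1|\phi^{(1)}|^2+O(\eta^2)>0 .
\end{equation}
All internal modes thus have positive Krein signature.

\begin{proof}[Proof of Corollary \ref{cor}]
At $\mu=0$ we have $\varphi(\cdot;\omega)=\omega\varphi(\cdot;1)$, so $J_0/J_1=1/3$. If $\varepsilon\ge3/4$, then $\mu\le4\kappa_0/3$. For small $\kappa_0$ it follows that $T<\pi$ and
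\[
\Lambda_1<2/\sqrt3\le(\sqrt{1+4\varepsilon}-1)/\sqrt\varepsilon .
\]
The step $\omega_0\Omega_1=\sqrt\varepsilon\Lambda_1$ is thus shorter than the interval in (\ref{res}), so (\ref{res}) has a solution $k$. For fixed $\omega_0$ and large $k$, (\ref{freq}) shows that (\ref{res}) holds on an interval of couplings of order $k^{-2}$. The instability is given by Theorem \ref{main}.
\end{proof}

Next we separate the internal modes from the continuum. Consider minus the linearized flow over half a period, starting at phase $\alpha$. At $\kappa=0$ it is unipotent on $S$, and on the exterior it has the eigenvalues $-e^{\pm i\pi\sqrt\mu}\ne1$. Its spectral subspace $\mathcal B(\alpha)$ near $1$ therefore has dimension $2N$. In the weight $e^{2|n|}$, this subspace is $O(\kappa)$-close to the vectors supported on $S$. It is spanned by the $Y_j$, the $\bar Y_j$, and the derivatives of the breather in $\alpha$ and $\omega$.

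The symplectic complement $\mathcal C(\alpha)$ is also invariant. Its elements are determined by their exterior part $f$. Their part on $S$ is $M_0(\alpha)f$, where $M_0$ has a kernel of size $O(\kappa e^{-2x})$. On $\mathcal C$ the linearized equation is
\[
\dot f=(\cA+B_0(\alpha))f .
\]
The operator $B_0$ collects the potential $-3(u^{(0)}_x)^2$ and the coupling $\kappa M_0f$ to the end sites of $S$. It is $\pi$-periodic, and has norm $O(\kappa^2)$ from the weight $e^{-x}$ to the weight $e^{x}$. For small $\kappa_0$, Lemma \ref{smooth} and reversibility show that the flow on $\mathcal C$ is bounded for $t\in\mathbb R$. Together with (\ref{freq}), this proves the first paragraph of Theorem \ref{main}.

\begin{lemma}\label{out}
Let $G(\alpha)$ be smooth, antiperiodic and localized, let $\sigma$ be real, and let $\omega$ be near $1$. Then
\begin{equation}\label{hom}
(\omega\partial_\alpha+i\sigma-\cA-B_0)f=G
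\end{equation}
has a unique \emph{outgoing} solution. By this we mean an antiperiodic solution of $f={\sf R}(G+B_0f)$, where ${\sf R}$ acts on the harmonic $e^{il\alpha}$ by the resolvent in (\ref{LAP}) at $\lambda=l\omega+\sigma$.

Suppose that none of these $\lambda$ is a band edge. Then, on each half-line, $f$ is a localized function plus one wave $A(1,i\lambda)e^{il\alpha-i\theta(\lambda)x}$ for each $\lambda$ in the band. Both parts inherit smooth or analytic dependence on parameters from the data.
\end{lemma}

\begin{proof}
By (\ref{LAP}), ${\sf R}B_0$ has norm $O(\kappa)$ on $L^2$ functions of $\alpha$ with values in the space of weight $e^{-x}$. Hence $f=(1-{\sf R}B_0)^{-1}{\sf R}G$. The function $G+B_0f$ is localized, so the remaining claims follow from (\ref{kernel}).
\end{proof}

\subsection{Nonresonance conditions}

For $\nu=(l,m)$ with $l$ odd and $m\in\mathbb Z^{N-1}$, put $\lambda_\nu=l+m\cdot\Omega$. We need the following two properties.
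\begin{itemize}
\item[P1] The numbers $1,\Omega_1,\dots,\Omega_{N-1}$ are rationally independent, and no $\lambda_\nu$ is a band edge.
\item[P2] Let $\nu_1,\nu_2,\nu_3$ have $l=\pm1$ and frequencies $\lambda_1,\lambda_2,\lambda_3$ in the band, and suppose that no two of them are opposite. Then $\mathcal D\big(\sum_i\lambda_i,\sum_i\theta(\lambda_i)\big)\ne0$.
\end{itemize}
The leading terms in (\ref{freq}) can be rationally dependent, for instance when $N=6$. So P1 needs an argument beyond the leading order.

\begin{lemma}\label{indep}
For each $m\ne0$, the function $m\cdot\Lambda(\cdot,\mu)$ vanishes identically for at most finitely many $\mu\in[0,\mu_*]$, and for none if $N=2$.
\end{lemma}

\begin{proof}
The case $N=2$ is clear. If the claim fails, then $m\cdot\Lambda(\eta,\mu)\equiv0$ by analyticity. We continue this identity to $\mu$ near $9$.

The derivation of (\ref{freq}) is valid for complex $\mu$, as long as $\ker\mathcal L$ is spanned by $\varphi'$, $J_0J_1\ne0$, and $\mu$ is not an odd square. Near $\mu=1$ we have $\varphi=a\cos\alpha+O(a^3)$ with $1-\mu=\frac34a^2+O(a^4)$, and these conditions hold for all small complex $a\ne0$. Passing around $\mu=1$ on a small half-circle makes $a$ imaginary. For real $\mu>1$ we then have $\varphi=i\tilde\varphi$, where $\tilde\varphi$ is a real $2\pi$-periodic solution of $\tilde\varphi''+\mu\tilde\varphi-\tilde\varphi^3=0$. The period of this soft oscillator has a positive derivative with respect to the energy. So the kernel condition persists, $J_0/J_1<0$, and the $\Lambda_j(0,\mu)$ are imaginary. Moreover $\varphi_3\ne0$, since $\tilde\varphi$ is a shifted and rescaled Jacobi function ${\rm sn}$. The identity therefore holds near $\mu=8$ for all small $\eta$.

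Now let $K=1$ and $\mu=9+\sigma\eta\in[8,9-\eta]$, and let $\Lambda$ be near the imaginary axis. On $e^{\pm3i\alpha}\zeta^j$, the operator $D^2+\mu$ is multiplication by $\eta(\sigma\pm6j\Lambda)+O(\eta^2)$. Hence $\eta(D^2+\mu)^{-1}$ is uniformly bounded. If we write the exterior unknown as $\eta\tilde u$, the exterior equation is a contraction in $\tilde u$, uniformly in $\mu$. So (\ref{reduced}) remains valid, the simple roots $\Lambda_j$ are analytic on $[8,9-\eta]$, and the identity holds there.

Fix $\sigma\le-1$ and let $\eta\to0$. At the exterior site $n=0$,
\[
u_0=\eta\varphi_3\sum_\pm e^{\pm3i\alpha}\left(\frac1\sigma\pm\frac{3i\phi_1}{\sigma\pm6\Lambda}\right)+O(\eta^2).
\]
Its contribution to the right side of (\ref{reduced}) for $n=1$ is
\[
\langle u_0\,\partial_\alpha u_1\rangle=9\eta\varphi_3^2\,{\sf r}(\sigma,\Lambda)\phi_1+O(\eta^2),\qquad
{\sf r}(\sigma,\Lambda)=\frac1{\sigma+6\Lambda}+\frac1{\sigma-6\Lambda}-\frac2\sigma .
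\]
The same term appears for $n=N$. All other terms of order $\eta$ are affine in $\sigma$, because the exterior changes $v_n$ only by $O(\eta^3)$. The eigenvectors of $L$ are real and do not vanish at the ends of $S$. By first-order perturbation theory, the coefficient of $\eta$ in $\Lambda_j(\eta,9+\sigma\eta)$ is an affine function of $\sigma$ plus $C_j{\sf r}(\sigma,\Lambda_j(0,9))$, with $C_j\ne0$. The pole $\sigma=6\Lambda_j(0,9)$ occurs only in the $j$th of these rational functions. Thus $m=0$, a contradiction.
\end{proof}

\begin{lemma}\label{nonres}
For every $\mu$ outside the countable set excluded by Lemma \ref{indep}, properties P1 and P2 hold for all but countably many $\kappa$.
\end{lemma}

\begin{proof}
Each relation forbidden by P1 is an analytic equation in $\eta$. It does not hold identically, by Lemma \ref{indep} or by its value at $\eta=0$.

For P2, put $\nu_4=-\nu_1-\nu_2-\nu_3$, and let $\rho_i$ be the root of (\ref{rho}) at $\lambda_{\nu_i}$. A violation of P2 forces
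\[
\Pi:=\prod_{\pm}\big(\rho_1^{\pm1}\rho_2^{\pm1}\rho_3^{\pm1}\rho_4^{\pm1}-1\big)=0,
\]
where the product runs over all choices of signs. This is a polynomial in the numbers $\rho_i+\rho_i^{-1}$, so it is analytic on $0<\kappa<\kappa_0$. It suffices to show that $\Pi\ne0$ for small $\kappa$ satisfying P1.

For such $\kappa$, the numbers $s_i=|\lambda_{\nu_i}|$ are near $1$ or $3$. Near these points,
\[
\mathcal G(s):=-\log|\rho(s)|=\log\kappa^{-1}+\log(s^2-\mu)+O(\kappa)\quad\mbox{in } C^2,
\]
so $\mathcal G$ is strictly increasing and strictly concave. If $\Pi=0$, then two of the values $\mathcal G(s_i)$ have the same sum as the other two. This is impossible if $s_4$ is near $3$. Otherwise we may relabel so that $l=1$ for $i=1,2$ and $l=-1$ for $i=3,4$. Then $s_1+s_2=s_3+s_4$. If $\mathcal G(s_1)+\mathcal G(s_2)=\mathcal G(s_3)+\mathcal G(s_4)$, concavity gives $\{s_1,s_2\}=\{s_3,s_4\}$. For the other two pairings, monotonicity gives the same conclusion. By P1, the four indices then form two opposite pairs, which was excluded.
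\end{proof}

\subsection{The radiation amplitude}

Under P1, the integer $k$ of Theorem \ref{main} satisfies
\begin{equation}\label{window}
\sqrt\mu<1-k\Omega_1<\sqrt{\mu+4\kappa}<1-(k-1)\Omega_1 .
\end{equation}
It tends to infinity as $\kappa_0\to0$, so we may assume $k\ge3$. For fixed $\mu$ and $k$, (\ref{window}) defines an interval $(\kappa_k,\kappa_k')$. At $\kappa_k$ the frequency $1-k\Omega_1$ is the upper band edge.

Consider (\ref{series}) with $K=k$ and frequency $\Omega_1$, where $u^{(1)}$ is the first internal mode. For $2\le j\le k$, the equation for $u^{(j)}$ is linear and splits along $\mathcal B\oplus\mathcal C$. The $\mathcal B$ part is uniquely solvable, because $\Omega_1<j\Omega_1<1$ excludes $j\Omega_1\in\{0,\pm\Omega_i\}+2\mathbb Z$. The $\mathcal C$ part is (\ref{hom}) with $\sigma=-j\Omega_1$, and we take its outgoing solution. Then $u^{(j)}$ is localized for $j<k$. On the left half-line, $u^{(k)}$ is a localized function plus a wave $Ae^{i\alpha-i\theta x}$. The last property we need is the Fermi golden rule:
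\begin{itemize}
\item[P3] $A\ne0$.
\end{itemize}

\begin{lemma}\label{FGR}
For every $\mu$ and $k$, the zeros of $A$ in $(\kappa_k,\kappa_k')$ are isolated.
\end{lemma}

\begin{proof}
Let $q_x$ and $G_x$ be the coefficients of $e^{i\alpha}\zeta^k$ in $u$ and $u^3$ at the site $n=1-x$. Let $\rho=\rho(1-k\Omega_1)$. The exterior equation gives $q_x=q_0\rho^x-\sum_yR(x,y)G_y$, so
\begin{equation}\label{A}
A=q_0-\kappa^{-1}\sum_{y\ge1}P_yG_y .
\end{equation}
This is analytic on $(\kappa_k,\kappa_k')$, since $G$ is localized. We continue it to $\kappa\to0$ and show that the limit is nonzero.

At $\kappa_k$, the right side of (\ref{rho}) crosses $-2$ with nonzero derivative. Hence $\kappa$ is an analytic function of $\rho$ near $\rho=-1$. The kernel (\ref{kernel}) is analytic in $\rho$ there, as a map from exponentially decaying to slowly exponentially growing sequences. So is the Neumann series of Lemma \ref{out}. The function $u^{(k)}$ enters $G$ only through $3(u^{(0)})^2u^{(k)}$, so $A$ is analytic in $\rho$ near $-1$.

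For $0<\kappa<\kappa_k$ we have $-1<\rho<0$, and all $u^{(j)}$ are localized. Every harmonic $l-j\Omega_1$ with $j\le k$ has a root of modulus at most $|\rho|$. If all $u^{(j)}_x$ are $O(s^x)$ with $s<1$, then (\ref{kernel}) shows that they are $O(s_1^x)$ for every $s_1>\max(s^3,|\rho|)$. By iteration, they are $O(s^x)$ for every $s>|\rho|$, locally uniformly in complex $\kappa$. Hence (\ref{A}) converges and is analytic on $(0,\kappa_k)$.

Let $\kappa\to0$. For $j\ge2$ the matrix $J_0L-j^2J_1\Lambda_1^2$ is invertible at $\eta=0$. So (\ref{reduced}) can be solved order by order in $\zeta$, and $\phi$ converges to the solution for $\eta=0$. By uniqueness, this produces the same $u^{(j)}$. The exterior equations give $\|u_x\|\le C\kappa(\|u_{x-1}\|+\|u_{x+1}\|)$, and so $\|u_x\|\le(C\kappa)^x$ for $x\ge1$. Since $|P_y|\le(C/\kappa)^{y-1}$, the second term of (\ref{A}) is $O(\kappa^2)$. Thus $A$ tends to $\varphi_1$ times the coefficient of $\zeta^k$ in $e^{i\phi_1(\zeta)}$.

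In the limiting system put $\phi_n=i(-1)^n\psi_n$. It becomes
\[
J_1\Lambda_1^2(\zeta\partial_\zeta)^2\psi_n=\sum_{n'\in S,\ |n'-n|=1}\ \sum_l l\varphi_l^2\sinh\big(l(\psi_n+\psi_{n'})\big).
\]
All Taylor coefficients on the right are nonnegative. The linear part is $J_0|L|$, where $|L|$ is the matrix of absolute values of the entries of $L$. It is conjugate to $J_0L$, so its Perron eigenvalue is $J_1\Lambda_1^2$. We can therefore normalize the mode so that $\psi^{(1)}$ has positive entries. For $j\ge2$, the matrix $(j^2J_1\Lambda_1^2-J_0|L|)^{-1}$ has nonnegative entries, by its Neumann series. By induction $\psi^{(j)}\ge0$. The coefficient of $\zeta^k$ in $e^{i\phi_1}=e^{\psi_1}$ is then at least $(\psi_1^{(1)})^k/k!>0$.
\end{proof}

By Lemmas \ref{nonres} and \ref{FGR}, it remains to prove instability under (\ref{window}) and P1--P3. We now fix such parameters and allow all constants to depend on them. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The symbol $O_+$ denotes a bound in $\cH_+$.

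\section{Asymptotic expansions}

We use coordinates $\xi=(\alpha,J,z)$, where $z\in\mathbb C^{N-1}$ and $z_j=\sqrt{I_j}\,e^{i\beta_j}$. A term $e^{il\alpha}z^{m'}\bar z^{m''}$ has frequency $l+(m'-m'')\cdot\Omega$. By (\ref{window}), for odd $l$ we have the following.
\begin{itemize}
\item No term of degree less than $k$ has its frequency in the band.
\item In degree $k$, the terms in the band are $e^{i\alpha}\bar z^m$, $m\in\mathcal M$, and their conjugates. Here $\mathcal M$ is a set of nonnegative multi-indices containing $(k,0,\dots,0)$, and $1-m\cdot\Omega>0$ on $\mathcal M$.
\item In degrees up to $2k-2$, the terms in the band have $l=\pm1$.
\end{itemize}
For $m\in\mathcal M$ we have $m\cdot\Omega>(k-1)\Omega_1$, that is, $\sum_{j\ge2}m_j(\Omega_1-\Omega_j)<\Omega_1$. By (\ref{freq}), $\sum_{j\ge2}m_j$ is bounded in terms of $N$ alone. Since $k$ is large for small $\kappa_0$, we may assume
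\begin{equation}\label{cone}
m_1>\sum_{j\ge2}m_j\qquad\mbox{for all } m\in\mathcal M .
\end{equation}

\subsection{The localized part}

\begin{lemma}\label{profile}
There is a smooth, localized, antiperiodic embedding $\Phi(\xi)$, defined for small $|J-J_*|+|z|$, with the following properties. The set $z=0$ is mapped onto the family of breathers, and $J=J_*$ gives $\mathcal O$. Moreover,
\[
\Phi^*\varpi=d\alpha\wedge dJ+\sum_jd\beta_j\wedge dI_j,\qquad H\circ\Phi=h(J,I)+O(|z|^{3k+1}),\qquad \nabla h(J_*,0)=(1,\Omega).
\]
If $X$ is the Hamiltonian vector field of $H\circ\Phi$, then the defect $\cR=\FF(\Phi)-\Phi'X$ is $O(|z|^k)$ and is symplectically orthogonal to the range of $\Phi'$.
\end{lemma}

\begin{proof}
Start from the breather of frequency $\omega$ plus $\sum_j(\bar z_jY_j+z_j\bar Y_j)$. By (\ref{krein}) we can normalize $\varpi(Y_j,\bar Y_j)=i$. For small $z$ this is a symplectic submanifold, with tangent space $\mathcal B$ at $z=0$. On any symplectic submanifold, $\Phi'X$ is the symplectic projection of $\FF(\Phi)$ onto the tangent space. This gives the orthogonality of $\cR$, and initially $\cR=O(|z|^2)$.

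Suppose that $\cR=O(|z|^j)$ with $2\le j<k$. Its Taylor coefficients of degree $j$ lie in $\mathcal C$. For each monomial $z^{m'}\bar z^{m''}$, solve (\ref{hom}) with that coefficient as source and with $\sigma=(m'-m'')\cdot\Omega(\omega)$. The solution is localized, since no frequency is in the band. Adding the corresponding terms in $\mathcal C$ to $\Phi$ makes the defect $O(|z|^{j+1})$. After finitely many steps it is $O(|z|^k)$.

It remains to reparametrize this finite-dimensional manifold, which does not change the defect. The breathers form an invariant symplectic cylinder with action-angle variables $(J,\alpha)$. The $Y_j$ trivialize its symplectic normal bundle. The symplectic neighborhood theorem \cite{MS} extends these variables to canonical coordinates, in which $H=h_0(J)+\Omega(J)\cdot I+O(|z|^3)$. By P1, the nontrivial divisors $lh_0'(J)+m\cdot\Omega(J)$ with $|m|\le3k$ are bounded away from zero near $J_*$. Birkhoff normalization \cite{AKN} then removes all angle-dependent terms through degree $3k$. Antiperiodicity is preserved by working on the quotient by ${\bf u}\mapsto-{\bf u}$.
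\end{proof}

Let $X_0$ be the Hamiltonian vector field of $h$, so that $X=X_0+O(|z|^{3k})$. By the implicit function theorem, every ${\bf u}$ that is $\ell^\infty$-close to $\mathcal O$ has a decomposition
\[
{\bf u}=\Phi(\xi)+{\bf f},\qquad \varpi(\partial_i\Phi,{\bf f})=0 ,
\]
where $\partial_i$ runs over the derivatives in $\alpha$, $J$, ${\rm Re}\,z$ and ${\rm Im}\,z$. As in Section \ref{modes}, ${\bf f}$ is determined by its exterior part $f$, whose first component we call $q$.

For a solution put $y=\dot\xi-X(\xi)$. Then
\[
\dot{\bf f}=\FF'(\Phi){\bf f}+\cR+\mathcal N-\Phi'y,
\]
where $\mathcal N$ contains the terms quadratic and cubic in ${\bf f}$. Differentiate the orthogonality conditions in time. We use the skew-symmetry of $\FF'$ with respect to $\varpi$, and the identity $\FF'\partial_i\Phi=(\partial_i\Phi)'X+\Phi'\partial_iX+\partial_i\cR$. This gives
\begin{equation}\label{mod}
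\varpi(\partial_i\Phi,\Phi'y)-\varpi((\partial_i\Phi)'y,{\bf f})=-\varpi(\partial_i\cR,{\bf f})+\varpi(\partial_i\Phi,\mathcal N).
\end{equation}
These equations determine $y=y(\xi,f)$, which is smooth for small $f\in\cH_-$. The coordinates are canonical. So the part of $y$ linear in $f$ has coefficients $O(|z|^{k-1})$ in the $z$ components and $O(|z|^k)$ in the $(\alpha,J)$ components. The exterior equation is
\begin{equation}\label{ext}
\dot f=(\cA+B(\xi))f+\cR-(0,q^3)+O_+\big(|y|+\|f\|_-^2\big),
\end{equation}
where $B(\xi)=B_0(\alpha,J)+O(|z|)$ has a localized kernel. For small $z$ it satisfies the hypothesis of Lemma \ref{smooth}.

\subsection{Outgoing waves and amplitude equations}

We construct $F(\xi)=\sum z^{m'}\bar z^{m''}F_{m'm''}(\alpha;J,I)$, with degrees from $k$ to $2k-2$, such that
\begin{equation}\label{F}
X_0F=(\cA+B)F+\cR+O_+(|z|^{2k-1}).
\end{equation}
Expand $B$ and $\cR$ in $z$, and regard $J$ and $I$, which $X_0$ conserves, as parameters. In order of increasing degree, each coefficient solves an equation (\ref{hom}) with $\omega=\partial_Jh$ and $\sigma=(m'-m'')\cdot\partial_Ih$. We take the outgoing solution. By Lemma \ref{out} and P1, $F=F^{\rm loc}+F^{\rm rad}$. The first part is localized, and on each half-line
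\begin{equation}\label{Frad}
F^{\rm rad}(\xi)_x=\sum_{\nu\in\mathcal I}b_\nu(\xi)\,(1,i\lambda_\nu(\xi))\,e^{-i\theta(\lambda_\nu(\xi))x},\qquad \lambda_\nu(\xi)=\nu\cdot\nabla h(J,I).
\end{equation}
Here $\mathcal I=-\mathcal I$ is a finite set of indices $\nu=(\pm1,m)$ with frequencies in the band. The amplitude $b_\nu=\bar b_{-\nu}$ is a sum of terms $e^{il\alpha}z^{m'}\bar z^{m''}$ of degree at least $k$ with $m'-m''=m$, multiplied by smooth functions of $(J,I)$. We use (\ref{Frad}) also at $x=0$. Put
\[
g=f-F(\xi).
\]

\begin{lemma}\label{amp}
After a change of variables $\hat\xi=\xi+O(|z|^{2k-1})$, solutions near $\mathcal O$ satisfy $\dot{\hat\xi}=\hat X(\hat\xi)+\mathcal E$, where
\begin{equation}\label{err}
|\mathcal E_z|\lesssim(|z|^{k-1}+\|g\|_-)\|g\|_-+|z|^{3k},\qquad
|\mathcal E_{\alpha,J}|\lesssim(|z|^{k}+\|g\|_-)\|g\|_-+|z|^{3k}.
\end{equation}
The vector field $\hat X$ has the form
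\begin{equation}\label{nf}
\dot\alpha=\partial_Jh+O(|I|^k),\qquad \dot J=O(|I|^k),\qquad \dot z_j=\big(i\partial_{I_j}h+O(|I|^{k-1})\big)z_j ,
\end{equation}
where the $O$-terms are smooth functions of $(J,I)$. Along its flow,
\begin{equation}\label{growth}
\dot I_j=\sum_{m\in\mathcal M}m_j\gamma_m(J)I^m+O(|I|^{k+1}),\qquad \gamma_m\ge0,\qquad \gamma_{(k,0,\dots,0)}(J_*)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The smooth field $y(\xi,F(\xi))$ is $O(|z|^{2k-1})$ in the $z$ components and $O(|z|^{2k})$ in the others. These orders are preserved by brackets with $X_0$. By P1, Poincar\'e--Dulac normalization of $X+y(\xi,F)$ removes all angle-dependent terms up to $O(|z|^{3k})$. This gives (\ref{nf}), and the lowest terms of $y$ are replaced by their averages over the angles. The difference $y(\xi,f)-y(\xi,F)$ gives (\ref{err}).

Let $\cR_k$ and ${\bf F}_k$ be the parts of degree $k$ of $\cR$ and $F$, with ${\bf F}_k$ extended to $S$ as a section of $\mathcal C$. Let $D_0$ be $X_0$ with its frequencies evaluated at $I=0$. Then
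\begin{equation}\label{Fk}
D_0{\bf F}_k=\FF'{\bf F}_k+\cR_k
\end{equation}
on the whole lattice, where $\FF'$ is evaluated on the breather. Indeed, the difference of the two sides is orthogonal to $\mathcal B$ and has zero exterior part. By (\ref{mod}), the term of degree $2k$ in $\dot I_j$ is the average over $(\alpha,\beta)$ of $-\varpi(\partial_{\beta_j}\cR_k,{\bf F}_k)$.

To compute this average, restrict the sum $\varpi({\bf F}_k,\partial_{\beta_j}{\bf F}_k)$ to the sites within distance $x$ of $S$. Apply $D_0$, use (\ref{Fk}), and average over the angles. The total derivative averages to zero. The two source terms are equal after integration by parts in $\beta_j$, and the terms with $\FF'$ telescope. If $v$ is the first component of ${\bf F}_k$, the required average is therefore
\[
-\frac\kappa2\lim_{x\to\infty}\sum_{\rm half\mbox{-}lines}\big\langle v_x\,\partial_{\beta_j}v_{x+1}-v_{x+1}\,\partial_{\beta_j}v_x\big\rangle_{\alpha,\beta}.
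\]
Up to localized terms, $v_x=\sum_{m\in\mathcal M}A_m^\pm\bar z^me^{i\alpha-i\theta_mx}+{\rm c.c.}$ on the two half-lines, with $\theta_m\in(0,\pi)$. Substitution gives (\ref{growth}) with
\[
\gamma_m=2\kappa\sin\theta_m\,\big(|A_m^+|^2+|A_m^-|^2\big).
\]
Finally, at $J=J_*$, the coefficients of $\bar z_1^j$, $j\le k$, in $\Phi+{\bf F}_k$ give an outgoing solution of (\ref{series}) with $\zeta=\bar z_1$. By uniqueness, the amplitude $A^-_{(k,0,\dots,0)}$ on the left half-line is a nonzero multiple of $A$. It is nonzero by P3.
\end{proof}

\section{Proof of the nonlinear instability}

In this section $(\alpha,J,z)$ are the components of $\hat\xi$. We take $0<\delta_0\le\delta_*/2$, where $\delta_*$ is small. All constants are independent of $\delta_0$ and $\delta_*$.

\subsection{Growth of the internal modes}

Let $\xi^0(t)$ be the solution of (\ref{nf}) with $\xi^0(0)=(0,J_*,(\delta_0,0,\dots,0))$. Along it only $z_1$ is nonzero, $\dot I_1\asymp I_1^k$, and $|\dot J|\lesssim I_1^k$. Hence it exists for all $t\le0$, with $|J-J_*|\lesssim\delta_0^2$.

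We consider a solution of (\ref{scaled}) for $t\ge0$ with $\hat\xi(0)=\xi^0(0)$. The value $f(0)$ is chosen in Section \ref{closing}. For $t\le0$ we set $\hat\xi=\xi^0$. Define
\[
\delta(t)=|z(t)|\quad(t\le0),\qquad \delta(t)^2=\delta_0^2+\int_0^t|z|^{2k}ds\quad(t\ge0),\qquad Q=I_1-\sum_{j\ge2}I_j .
\]
Assume that on an interval $[0,t_1]$ we have $\delta\le\delta_*$ and
\begin{equation}\label{boot}
Q\ge0,\qquad |J-J_*|+|z|\le\delta_*^{1/2},\qquad \|f(t)\|_{\ell^\infty}+\|g\|_{L^2(0,t;\cH_-)}\le\delta(t)^{k-1/2}.
\end{equation}
We will show that the inequalities in (\ref{boot}) are then strict.

The condition $Q\ge0$ gives $I_1\ge|z|^2/2$. By (\ref{cone}), (\ref{err}), (\ref{growth}) and Young's inequality,
\begin{equation}\label{Q}
\dot Q\ge c|z|^{2k}-C\|g\|_-^2,\qquad |\dot I|+|\dot J|\lesssim|z|^{2k}+\|g\|_-^2 .
\end{equation}
Since $\int_0^t\|g\|_-^2\le\delta^{2k-1}$, integration gives
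\begin{equation}\label{size}
Q\asymp|z|^2\asymp\delta^2,\qquad |J-J_*|\lesssim\delta^2\qquad(0\le t\le t_1).
\end{equation}
This improves the first two inequalities in (\ref{boot}). It also shows that
\begin{equation}\label{clock}
\frac d{dt}\delta^{2-2k}\asymp-1\quad(t\le t_1),\qquad\mbox{and hence}\qquad \int_0^t\delta^p\,ds\lesssim\delta(t)^{p-2k+2}\quad(p>2k-2).
\end{equation}

\subsection{Smoothing of the emitted signal}

The function $\hat\xi(t)$ is not regular enough to serve as boundary data for geometric optics. We replace it by pieces of solutions of (\ref{nf}), each of duration comparable to
\[
\tau=\delta^{1/2-k}.
\]
By (\ref{clock}), $\delta$ changes by a factor close to one over such a time.

Put $s_0=0$ and $s_{i+1}=s_i+\tau(s_i)$. Let $\xi^i$ solve (\ref{nf}) with $\xi^i(s_i)=\hat\xi(s_i)$. Fix a smooth step function $\chi$ that equals $0$ near $0$ and $1$ near $1$. We define a partition of unity by $\chi_0=1$ on $(-\infty,s_1]$ and
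\[
\chi_i(t)=\chi\big((t-s_i)/\tau(s_i)\big),\qquad \chi_{i-1}=1-\chi_i\qquad\mbox{on }[s_i,s_{i+1}],\quad i\ge1 .
\]

We compare $\hat\xi$ with $\xi^i$ on $[s_i,s_{i+2}]\cap[0,t_1]$. By (\ref{boot}), $\|g\|_-\lesssim\delta^{k-1/2}$. Put $\Gamma=\delta^{k-1/2}\int_{s_i}^t\|g\|_-\,ds+\delta^{3k}\tau$. The equations for $(J,I)$ in (\ref{nf}) are closed, with Lipschitz constant $O(\delta^{2k-2})$. By (\ref{err}) and Gronwall's inequality, the difference in $(J,I)$ is $O(\Gamma)$. The difference in $\alpha$ is then $O(\tau\Gamma)$, and the difference in $z$ is $O(\delta\tau\Gamma)$. Since $\xi-\hat\xi=O(\delta^{2k-1})$, we get
\begin{equation}\label{compare}
|F^{\rm rad}(\xi(t))_x-F^{\rm rad}(\xi^i(t))_x|\lesssim(1+x)\Big(\delta^k\int_{s_i}^t\|g\|_-\,ds+\delta^{2k-1}\Big).
\end{equation}

For $\nu\in\mathcal I$ and $t\le t_1$, define the smoothed frequency, phase and amplitude:
\[
\tilde\lambda_\nu=\sum_i\chi_i\lambda_\nu(\xi^i),\qquad \Theta_\nu(t)=\int_0^t\tilde\lambda_\nu\,ds,\qquad \tilde a_\nu=e^{-i\Theta_\nu}\sum_i\chi_ib_\nu(\xi^i).
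\]
They satisfy
\begin{equation}\label{data}
|\partial_t^{j+1}\tilde\lambda_\nu|\le C_j\delta^{2k}\tau^{-j},\qquad |\partial_t^j\tilde a_\nu|\le C_j\delta^k\tau^{-j},\qquad j\ge0 .
\end{equation}
Indeed, along (\ref{nf}) the derivative of $\lambda_\nu$ is $O(\delta^{2k})$, and each further derivative gains a factor $\delta^{2k-2}\le\tau^{-1}$. Each derivative of $b_\nu\exp(-i\int\lambda_\nu)$ gains the same factor. Derivatives of $\chi_i$ cost $\tau^{-1}$. Finally, (\ref{Q}) and (\ref{boot}) give
\begin{equation}\label{jump}
|\lambda_\nu(\xi^i)-\tilde\lambda_\nu|\lesssim\delta^{2k}\tau\le\tau^{-1}\qquad\mbox{on }{\rm supp}\,\chi_i,
\end{equation}
and these facts imply (\ref{data}).

\subsection{The radiation field}

\begin{lemma}\label{wkb}
On each half-line there is a real function $w(t,x)$, defined for $t\le t_1$ and $x\ge0$ and depending only on $\hat\xi$ up to time $t$, such that $W=(w,\dot w)$ satisfies
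\begin{gather}
\|W\|_{\ell^\infty}\lesssim\delta^k,\qquad \|W\|_{\ell^2}\lesssim\delta,\qquad
\|\ddot w+\mu w+w^3-\kappa\Delta w\|_{\ell^2(x\ge1)}\lesssim\delta^{3k-1/2},\label{w1}\\
\Big|W(t,x)-\sum_i\chi_i(t)F^{\rm rad}(\xi^i(t))_x\Big|\lesssim\delta^{2k-1/2}(1+x^2).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
We regard $x$ as a real variable, and put $d(t,x)=(\delta(t)^{2-2k}+x)^{-1/(2k-2)}\le\delta(t)$. Let $\cS^p$ be the class of functions whose derivatives of order $j$ in $(t,x)$ are $O(d^{\,p+j(k-1/2)})$ for all $j\ge0$.

\emph{Phases.} Fix $\nu$ and drop it from the notation. The ray leaving the boundary at time $s$ is $t=s+x\,\theta'(\tilde\lambda(s))$. By P1, $\theta'\asymp1$. So (\ref{clock}) gives $d\asymp\delta(s)$ and $x\lesssim d^{2-2k}$ along the ray. By (\ref{data}), $\partial t/\partial s=1+O(d^2)$. Hence exactly one ray passes through each point. By (\ref{data}) again, the derivatives of order $j\ge1$ of the map $(s,x)\mapsto(t,x)$ and of its inverse are $O(d^{(j-1)(k-1/2)})$. The classes $\cS^p$ are therefore the same in both coordinate systems. Put
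\[
\Psi=\Theta(s)+\tilde\lambda(s)(t-s)-\theta(\tilde\lambda(s))\,x .
\]
This expression is stationary in $s$ on the ray. So $\lambda:=\Psi_t=\tilde\lambda(s)$ and $\theta:=-\Psi_x=\theta(\tilde\lambda(s))$. They satisfy $\mathcal D(\lambda,\theta)=0$, and their first derivatives lie in $\cS^{2k}$.

For $a\in\cS^k$ and $x\ge1$, Taylor's formula gives
\[
e^{-i\Psi}(\partial_t^2+\mu-\kappa\Delta)(ae^{i\Psi})=\mathcal Ta+\mathcal Pa+O(d^{4k-3/2}),
\]
where
\[
\mathcal Ta=2i(\lambda a_t+\kappa\sin\theta\,a_x),\qquad
\mathcal Pa=a_{tt}-\kappa\cos\theta\,a_{xx}+i(\lambda_t+\kappa\theta_x\cos\theta)a .
\]
The operator $\mathcal P$ maps $\cS^p$ to $\cS^{p+2k-1}$. The operator $\mathcal T$ is $2i\kappa\sin\theta$ times the $x$-derivative along the rays, which have length $O(d^{2-2k})$. So its inverse, with zero boundary data, maps $\cS^{p+2k-2}$ to $\cS^p$.

\emph{Amplitudes.} In the cube of $\sum_{\nu\in\mathcal I}a_\nu e^{i\Psi_\nu}$, the triples that contain an opposite pair contribute
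\[
\sum_\nu\mathcal V_\nu(a)e^{i\Psi_\nu},\qquad \mathcal V_\nu(a)=3\Big(\sum_{\nu'\in\mathcal I}|a_{\nu'}|^2-|a_\nu|^2\Big)a_\nu .
\]
Starting from $a^{[-1]}=0$, define
\[
\mathcal T_\nu a_\nu^{[j]}=-\mathcal P_\nu a_\nu^{[j-1]}-\mathcal V_\nu(a^{[j-1]}),\qquad a_\nu^{[j]}(t,0)=\tilde a_\nu(t).
\]
By (\ref{data}) and induction, $a^{[j]}-a^{[j-1]}\in\cS^{k+j}$. Hence $a=a^{[k]}\in\cS^k$ satisfies $\mathcal T_\nu a_\nu+\mathcal P_\nu a_\nu+\mathcal V_\nu(a)\in\cS^{4k-1}$.

\emph{Nonresonant triples.} Set
\[
w=\sum_\nu a_\nu e^{i\Psi_\nu}-{\sum}'\ \frac{a_{\nu_1}a_{\nu_2}a_{\nu_3}\,e^{i(\Psi_{\nu_1}+\Psi_{\nu_2}+\Psi_{\nu_3})}}{\mathcal D(\lambda_{\nu_1}+\lambda_{\nu_2}+\lambda_{\nu_3},\ \theta_{\nu_1}+\theta_{\nu_2}+\theta_{\nu_3})},
\]
where $\sum'$ runs over ordered triples with no opposite pair. The local frequencies are within $O(\delta_*^2)$ of their values on $\mathcal O$. By P2 the denominators are bounded away from zero, so the coefficients in $\sum'$ lie in $\cS^{3k}$. This sum cancels the remaining cubic terms up to $O(d^{4k-1/2})$, and changes $w^3$ by $O(d^{5k})$. The total residual is $O(d^{4k-3/2})$.

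Since $\|d^{\,p}\|_{\ell^2}\lesssim\delta^{p-k+1}$ for $p>k-1$, we obtain (\ref{w1}). Estimate (\ref{w2}) follows from (\ref{jump}) and Taylor expansion of $a_\nu$, $\lambda_\nu$ and $\Psi_\nu$ at $x=0$. All rays run forward in time, which gives the stated dependence on $\hat\xi$.
\end{proof}

\subsection{Control of the remainder}\label{closing}

Lemma \ref{wkb} with $t_1=0$ determines $W(0)$ from $\xi^0$ alone. We choose the initial data
\[
f(0)=F^{\rm loc}(\xi(0))+W(0).
\]
Then ${\rm dist}_{\ell^2}({\bf u}(0),\mathcal O)\lesssim\delta_0$, and (\ref{boot}) holds strictly at $t=0$.

On $[0,t_1]$ put $r=f-F^{\rm loc}(\xi)-W$, so that $r(0)=0$ and $g=r+W-F^{\rm rad}(\xi)$. Let $e(t)$ be the norm $\|\cdot\|_-$ of $W-F^{\rm rad}(\xi)$, with the boundary sites $x=0$ included. By (\ref{compare}) and (\ref{w2}),
\[
e(t)\lesssim\delta^{2k-1}+\delta^k\sum_i\chi_i(t)\int_{s_i}^t\|g\|_-\,ds .
\]
The intervals $[s_i,s_{i+2}]$ have length $O(\tau)$ and bounded overlap, and $\delta^k\tau=\delta^{1/2}$. The Cauchy--Schwarz inequality, (\ref{clock}) and (\ref{boot}) give
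\begin{equation}\label{e}
\|e\|_{L^2(0,t)}\lesssim\delta(t)^k+\delta(t)^{1/2}\|g\|_{L^2(0,t;\cH_-)}\lesssim\delta(t)^k .
\end{equation}

We now derive the equation for $r$. Let ${\bf 1}_1$ be the indicator of the site $x=1$, and let $b=\sum_\nu b_\nu$. On each half-line,
\[
X_0F^{\rm rad}=\cA F^{\rm rad}+(0,\kappa b{\bf 1}_1),\qquad
\dot W=\cA W+(0,\kappa w(t,0){\bf 1}_1-w^3)+O_{\ell^2}(\delta^{3k-1/2}).
\]
The two boundary terms differ by $O(e)$. We also have
\[
|\dot\xi-X_0|+\|f\|_-^2\lesssim\delta^{2k-1}+\delta^{k-1}\|g\|_- .
\]
For the cubic terms, $q^3-w^3=(q^2+qw+w^2)(q-w)$. The first factor is $O(\delta^{2k-1})$ uniformly in $x$, and $q-w$ is the first component of $r+F^{\rm loc}$. Subtracting (\ref{F}) and the equation for $W-F^{\rm rad}$ from (\ref{ext}), we obtain
\[
\dot r=(\cA+B)r+G_1+G_2,
\]
with
\[
\|G_1\|_+\lesssim e+\delta^{2k-1}+\delta^{k-1}\|g\|_-,\qquad
\|G_2\|_\cH\lesssim\delta^{2k-1}\|r\|_\cH+\delta^{3k-1/2}.
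\]
Lemma \ref{smooth}, with (\ref{boot}), (\ref{clock}) and (\ref{e}), gives on $[0,t]$
\[
\|r\|_{L^\infty\cH}+\|r\|_{L^2\cH_-}\lesssim\delta(t)^k+\delta(t)\|r\|_{L^\infty\cH}.
\]
For small $\delta_*$ the last term is absorbed. Therefore
\[
\|f(t)\|_{\ell^\infty}+\|g\|_{L^2(0,t;\cH_-)}\lesssim\delta(t)^k,
\]
which improves the last inequality in (\ref{boot}).

By continuity, (\ref{boot}) persists as long as $\delta\le\delta_*$. By (\ref{clock}), the value $\delta_*$ is reached at a time $t_*\asymp\delta_0^{2-2k}$, and by (\ref{size}), $|z(t_*)|\gtrsim\delta_*$. The coordinate $z$ is Lipschitz in the $\ell^\infty$ norm and vanishes on $\mathcal O$. Hence ${\rm dist}_{\ell^\infty}({\bf u}(t_*),\mathcal O)\gtrsim\delta_*$. Since $\delta_*$ does not depend on $\delta_0$, Theorem \ref{main} is proved. \qed

\section{Conclusions and Future Challenges}

We have proved that radiation destabilizes spectrally stable in-phase breathers of the hard $\phi^4$ lattice, for any number of adjacent excited sites. The nonresonance conditions and the Fermi golden rule were verified outside countable sets of parameters. The escape is caused by growth of the internal modes: the action $J$ changes only by $O(|z|^2)$.

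For even potentials, the comparison of Krein signatures must be applied to the first resonance allowed by parity. Take $N=2$, $\varepsilon$ near $1$ and $\omega_0$ large. In the original units, the internal frequency is near $\sqrt{2/3}$. Its second harmonic lies in the band, and the signatures coincide. Yet the breather is unstable, by Corollary \ref{cor}. The source $V'''(u)W^2$ of the second harmonic in \cite{CKP16} is antiperiodic, so it has no component on this resonance.

The $\phi^4$ example reported as stable in \cite{CKP16} has $\omega_0=5$, $\varepsilon=1$ and internal frequency $0.8013$. These values satisfy (\ref{res}) with $k=4$. Our constant $\kappa_0$ is not explicit, so we make no claim about that particular breather.

Several questions remain open. At weak coupling, the harmonics of the fastest mode can jump over the narrow band. Then (\ref{res}) fails, and our theorem does not apply. Our positivity argument does not cover anti-phase breathers of the Morse lattice, for which the coefficients of the phase interaction alternate in sign. Finally, we follow particular solutions until they leave a fixed neighborhood of the breather. We do not describe general perturbations, or the later transition to a single-site state that was observed in \cite{CKP16}.

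\end{document}
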